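\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\hyp}{{}_2F_1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[A short proof for a mixed moment]{A short proof of the explicit formula
for a mixed moment of $GL(2)$ and $GL(3)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balkanova, Bhowmik, Frolenkov and Raulf expressed the average of
$L(\ff,1/2)L(\sym^2\ff,1/2)$ over Hecke eigenforms of level one and weight $4k$
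through a dual moment, and deduced that it is $O(\log^3k)$. We give short proofs
of both results, using neither the Liouville--Green approximation nor the saddle
point method. The error term in the formula becomes $O(1/k)$, and the bound
becomes $O(\log^{5/2}k)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Denote by $H_{4k}$ the set of normalised Hecke eigenforms among the holomorphic
cusp forms of level one and weight $4k$, and let $\lambda_\ff(n)n^{2k-1/2}$ be
the Fourier coefficients of $\ff\in H_{4k}$. The series
\[
L(\ff,s)=\sum_{n\ge1}\frac{\lambda_\ff(n)}{n^s},\qquad
L(\sym^2\ff,s)=\zeta(2s)\sum_{n\ge1}\frac{\lambda_\ff(n^2)}{n^s}
\]
extend to entire functions. Our subject is the mixed moment
\[
\M:=\sum_{\ff\in H_{4k}}\omega(\ff)L(\ff,1/2)L(\sym^2\ff,1/2),\qquad
\omega(\ff):=\frac{12\zeta(2)}{(4k-1)L(\sym^2\ff,1)}.
\]

Balkanova, Bhowmik, Frolenkov and Raulf evaluated $\M$ on average over $k$ in
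\cite{BBFR1}. In \cite{BBFR2} they found an explicit formula for a single weight
and deduced that $\M\ll\log^3k$. We reprove these two theorems, each in a
slightly stronger form. The formula involves the functions
\[
\LL_D(z):=\frac{\zeta(2z)}{\zeta(z)}\sum_{q\ge1}\frac{\rho_q(D)}{q^z},\qquad
\rho_q(D):=\#\{t\bmod 2q:\ t^2\equiv D\Mod{4q}\},
\]
and the analytic continuations of
\[
L_f^-(s):=\frac{\Gamma(3/4)}{2\sqrt\pi}\sum_{n<0}\frac{\LL_n(1/2)}{|n|^{s+1/2}},
\qquad
L_g^-(s):=\frac{\Gamma(3/4)}{4\sqrt\pi}\sum_{n<0}\frac{\LL_{4n}(1/2)}{|n|^{s+1/2}}.
\]
Throughout, $\gamma$ is Euler's constant, $\psi=\Gamma'/\Gamma$, and
\[
\nu:=4k-1,\qquad c_k:=\frac{\Gamma(2k-1/4)}{\Gamma(2k+1/4)}\asymp k^{-1/2}.
\]

\begin{thm}\label{thm:formula}
We have
\[
\M=2\M^D+2\M^{ND}+\frac1{2\pi i}\int_{(0)}G(s)\,ds+O\Bigl(\frac1k\Bigr),
\]
where
\begin{align*}
\M^D&=\frac{\zeta(3/2)}2\Bigl(\frac\pi2-3\log2\pi+3\gamma
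+2\frac{\zeta'}{\zeta}(\tfrac32)+\psi(2k-\tfrac14)+\psi(2k+\tfrac14)\Bigr),\\
\M^{ND}&=\frac{2^{3/2}\pi}{\Gamma(3/4)}\,c_k\,L_g^-(1/4),\\
G(s)&=\frac{2^{5/2}\zeta(\frac12-2s)}{\Gamma^2(3/4)}
\Bigl((1-2^{2s-1/2})L_f^-(s)-\frac{1-2^{2s+1/2}}{2^{2s}}L_g^-(s)\Bigr)\HH(s),
\end{align*}
and the weight of the dual moment is
\begin{multline*}
\HH(s)=\Gamma(2k-\tfrac14)\Gamma(\tfrac34-2k)\Gamma(\tfrac12+s)\Gamma(\tfrac14-s)\\
\times{}_3F_2\bigl(2k-\tfrac14,\tfrac34-2k,\tfrac14-s;\tfrac12,\tfrac34;1\bigr).
\end{multline*}
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{BBFR2} with $O(k^{-1})$ in place of
$O(k^{-1+\epsilon})$. For large $k$ the error term is exactly the integral of
$I_+$ in \eqref{eq:exact}.
\end{rem}

The first two terms are $O(\log k)$. The third is controlled by the following
estimate, which plays the part of \cite[Lemma 1.2]{BBFR2}.

\begin{lem}\label{lem:key}
For real $r$ with $|r|\le14k$,
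\[
\HH(ir)\ll\nu^{-3/4}\bigl(\nu^{1/3}+\bigl|\nu-4|r|\bigr|\bigr)^{-1/4}.
\]
\end{lem}

\begin{thm}\label{thm:bound}
For $k\ge2$ we have $\M\ll\log^{5/2}k$.
\end{thm}

The outline of the argument is that of \cite{BBFR2}. One sums a formula for the
twisted first moment of $L(\sym^2\ff,1/2)$ over the twists, applies Mellin
inversion, continues analytically, and bounds the dual moment by the
Cauchy--Schwarz inequality. From \cite{BBFR2} we also take the use of Gauss's
sum at the pole of $\zeta$ and the termwise treatment of $\HH(ir)$ for large $r$.
The three long steps of that paper are replaced as follows.
\begin{enumerate}
\item The second copy of $\M^D$ comes from a double pole, which is treated in
\cite{BBFR2} through Laurent expansions of double Dirichlet series. We keep
positive and negative discriminants together and move the symmetric square off
the central point. The pole splits into two simple poles, exchanged by a
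symmetry, and the residue follows from the fact that $\rho_q$ has mean value one
on discriminants (Lemmas \ref{lem:resZ} and \ref{lem:res1}).
\item The weight attached to positive discriminants is estimated in
\cite{BBFR2} with a differential equation and a Liouville--Green approximation.
We use that it is a combination of beta functions with positive coefficients
(Lemma \ref{lem:hplus}).
\item For $\HH(ir)$, a second Liouville--Green approximation and the
Chester--Friedman--Ursell method for coalescing saddle points are used in
\cite{BBFR2}. We start from a classical Laplace-type integral for Legendre
functions, which displays the oscillation exactly. The first derivative test
then suffices (Lemmas \ref{lem:laplace} and \ref{lem:vdc}).
\end{enumerate}
The gain of $\log^{1/2}k$ is incidental: it comes from summing a geometric series
in the last step. Apart from textbook material, the results we quote are those
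of Zagier, Shintani, M\"uller and Ingham stated in Section \ref{sec:2}. None of
them involves $k$.

The closest analogue of $\M$ is the cubic moment of Conrey and Iwaniec
\cite{CI}, whose dual moment was made explicit by Petrow \cite{Pet} in the level
aspect and by Frolenkov \cite{Fr} in the weight aspect. Huang and Li \cite{HL}
obtained an asymptotic formula for $\M$ averaged over as few as $k^\epsilon$
weights. We do not obtain one for a single weight.

Section \ref{sec:2} collects the arithmetic input and Section \ref{sec:3}
derives the twisted first moment. The weights are studied in Section
\ref{sec:4}, and the two theorems are proved in Section \ref{sec:5}.

\section{Generalised Dirichlet $L$-functions}\label{sec:2}

We use the following facts from \cite[Proposition 3]{Z}. The function $\LL_D$
vanishes unless $D\equiv0,1\Mod4$, and $\LL_0(z)=\zeta(2z-1)$. For $D\ne0$ it is
a quadratic Dirichlet $L$-function times an explicit divisor sum. It is
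holomorphic for $z\ne1$, and
\begin{equation}\label{eq:LFE}
\LL_D(z)=X_{\sgn D}(z)\,|D|^{1/2-z}\LL_D(1-z),
\end{equation}
where
\[
X_+(z)=2(2\pi)^{z-1}\Gamma(1-z)\sin\frac{\pi z}2,\qquad
X_-(z)=X_+(z)\cot\frac{\pi z}2.
\]
The convexity bound gives $\LL_D(z)\ll|D|^{1/3}$, locally uniformly in the
domain $U:=\{\Re z>2/5,\ z\ne1\}$. Hence for $z\in U$ and $\Re w>4/3$ we may define
\[
Z_j^\pm(z,w):=\sum_{\substack{\pm D>0\\ D\equiv j\Mod4}}\frac{\LL_D(z)}{|D|^w}
\quad(j=0,1),\qquad Z^\pm:=Z_0^\pm+Z_1^\pm.
\]
Here and below, \emph{the argument $z$ is omitted when $z=1/2$}. Thus
\begin{equation}\label{eq:dict}
Z^-(\tfrac12+s)=\frac{2\sqrt\pi}{\Gamma(3/4)}L_f^-(s),\qquad
Z_0^-(\tfrac12+s)=\frac{2\sqrt\pi}{\Gamma(3/4)}\frac{L_g^-(s)}{2^{2s}}.
\end{equation}

\begin{thm}[Shintani]\label{thm:shintani}
The functions $(w-1)(w+z-3/2)Z_j^\pm(z,w)$ extend holomorphically to
$U\times\C$. At $z=1/2$,
\begin{equation}\label{eq:ZFE}
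Z^\pm(1-w)=\frac{\Gamma^2(w)}{2}\Bigl(\frac2\pi\Bigr)^{2w}
\Bigl(\sqrt2\sin\bigl(\tfrac\pi4\pm\pi w\bigr)Z_0^\pm(w)+Z_0^\mp(w)\Bigr).
\end{equation}
\end{thm}

This is \cite[Theorem 1]{Sh}, which concerns $Z^\pm$ and $Z_0^\pm$ multiplied by
$\zeta(z)/\zeta(2z)$. Polar lines $z=z_0$ with $z_0\in U$ do not occur, since
our series converge for $\Re w>4/3$.

At $z=1/2$, the series $Z^\pm(1/2+s)$ and $4^sZ_0^\pm(1/2+s)$ are constant
multiples of the Dirichlet series attached to two Eisenstein series of weight
$1/2$ and eigenvalue $1/4$. See \cite[Section 2]{BBFR1}, where \eqref{eq:ZFE} is
also obtained in this way. In particular $Z_j^\pm(w)$ has finite order in vertical
strips. By \eqref{eq:ZFE} and the Phragm\'en--Lindel\"of principle it grows at
most polynomially there, away from $w=1$.

\begin{thm}[M\"uller, Ingham]\label{thm:mean}
For $T\ge2$,
\begin{gather}
\int_{-T}^T|Z_j^-(\tfrac12+it)|^2dt\ll T\log^4T,\label{eq:muller}\\
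\int_0^T|\zeta(\tfrac12+it)|^2dt
=T\log\frac T{2\pi}+(2\gamma-1)T+O(T^{1/2}\log T).\label{eq:ingham}
\end{gather}
\end{thm}

The first estimate is M\"uller's general mean square theorem
\cite[Theorem 5.1(iv)]{Mu}, applied as in \cite{BBFR2} to these two Eisenstein
series. The second is in \cite{In}. Both are needed only for Theorem
\ref{thm:bound}.

\begin{lem}\label{lem:resZ}
For $z\in U$, $z\neq1/2$, each $Z_j^\pm(z,w)$ has residue $\zeta(2z)/4$ at $w=1$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:shintani} we may assume that $\Re z>2$. The function
$\rho_q$ has period $4q$. Its sum over the classes $D\bmod4q$ with
$D\equiv j\Mod4$ counts the $t\bmod2q$ with $t\equiv j\Mod2$, and so equals $q$.
Therefore
\[
(w-1)\sum_{\pm D>0,\ D\equiv j\Mod4}\rho_q(D)|D|^{-w}\longrightarrow\frac14
\qquad(w\to1^+).
\]
The left side is $O(q)$ for $1<w<2$. Multiply by $\zeta(2z)\zeta(z)^{-1}q^{-z}$
and sum over $q$, using dominated convergence.
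\end{proof}

\section{The twisted first moment of symmetric square $L$-functions}\label{sec:3}

For $0<\Re z<4k$ and $y\ge0$, $y\ne1$, put
\begin{equation}\label{eq:W}
W_z(y):=\int_0^\infty J_\nu(x)x^{-z}\cos(xy)\,dx.
\end{equation}
This is a Weber--Schafheitlin integral \cite[6.699.2]{GR}. For $y<1$,
\begin{equation}\label{eq:Wsmall}
W_z(y)=\frac{\Gamma(2k-z/2)}{2^z\Gamma(2k+z/2)}\,
\hyp\bigl(2k-\tfrac z2,1-2k-\tfrac z2;\tfrac12;y^2\bigr),
\end{equation}
and for $y>1$,
\begin{equation}\label{eq:Wlarge}
W_z(y)=\frac{\Gamma(4k-z)\cos\frac{\pi z}2}{2^{4k-1}\Gamma(4k)\,y^{4k-z}}\,
\hyp\bigl(2k-\tfrac z2,2k+\tfrac{1-z}2;4k;y^{-2}\bigr).
\end{equation}
The only hypergeometric identities we need are those of Gauss and Euler:
\begin{gather}
\hyp(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}
\qquad(\Re(c-a-b)>0),\label{eq:gauss}\\
\hyp(a,b;c;x)=(1-x)^{c-a-b}\hyp(c-a,c-b;c;x).\label{eq:euler}
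\end{gather}
Finally, let
\[
R(z):=\frac{\Gamma(4k-z)}{\Gamma(4k-1+z)},\qquad
X(z):=(2\pi)^{2z-1}X_-(z)R(z).
\]

The next formula is a form of \cite[Theorem 1]{Z}. For completeness we prove it,
following Balkanova and Frolenkov \cite{BF} but with Poisson summation in place of
the Lerch zeta function.

\begin{lem}\label{lem:twisted}
Let $k\ge2$ and $l\ge1$. As meromorphic functions in $2/5<\Re z<3$,
\begin{multline*}
\sum_{\ff\in H_{4k}}\omega(\ff)\lambda_\ff(l)L(\sym^2\ff,z)
=\delta_{l=\Box}\Bigl(\frac{\zeta(2z)}{l^{z/2}}
+X(z)\frac{\zeta(2-2z)}{l^{(1-z)/2}}\Bigr)\\
+(2\pi)^z(4l)^{(z-1)/2}\sum_{n\in\Z,\ n^2\ne4l}\LL_{n^2-4l}(z)\,
W_z\Bigl(\frac{|n|}{2\sqrt l}\Bigr),
\end{multline*}
where $\delta_{l=\Box}$ is the indicator function of the squares.
\end{lem}

\begin{proof}
The series converges locally uniformly for $z\ne1$ by \eqref{eq:Wlarge}, so we may
take $2<\Re z<3$. Then all sums below converge absolutely, and \eqref{eq:W} is
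continuous at $y=1$. By the Petersson formula the left side equals
\[
\delta_{l=\Box}\frac{\zeta(2z)}{l^{z/2}}+2\pi\zeta(2z)\sum_{q\ge1}\frac1q
\sum_{m\ge1}\frac{S(l,m^2;q)}{m^z}J_\nu\Bigl(\frac{4\pi m\sqrt l}q\Bigr).
\]
Extend the inner sum evenly to $m\in\Z$ and apply Poisson summation modulo $q$.
With $e(x)=e^{2\pi ix}$, it becomes
\[
\Bigl(\frac q{4\pi\sqrt l}\Bigr)^{1-z}\sum_{n\in\Z}
W_z\Bigl(\frac{|n|}{2\sqrt l}\Bigr)\cdot
\frac1q\sum_{c\bmod q}S(l,c^2;q)e\Bigl(\frac{nc}q\Bigr).
\]
Open the Kloosterman sum and rescale $c$ by its summation variable. The last
factor turns into
\[
\frac1q\sum_{c\bmod q}\ \sum_{\substack{a\bmod q\\(a,q)=1}}
e\Bigl(\frac{a(c^2+nc+l)}q\Bigr)=\sum_{d\mid q}\mu(q/d)\rho_d(n^2-4l),
\]
because $c^2+nc+l$ has $\rho_d(n^2-4l)$ roots modulo $d$ (put $t=2c+n$). Summing
over $q$ gives the series in the lemma, but over all $n\in\Z$. If $l$ is a square,
the two terms with $n^2=4l$ contribute $(4\pi)^zl^{(z-1)/2}\zeta(2z-1)W_z(1)$.
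By \eqref{eq:Wlarge}, \eqref{eq:gauss} and the duplication formula,
\[
W_z(1)=2^{z-1}\pi^{-1/2}\cos(\pi z/2)\Gamma(z-\tfrac12)R(z).
\]
Since $\Gamma(z-\frac12)\zeta(2z-1)=\pi^{2z-3/2}\Gamma(1-z)\zeta(2-2z)$, their
contribution is $X(z)\zeta(2-2z)l^{(z-1)/2}$.
\end{proof}

\section{Special functions}\label{sec:4}

For $x>0$ define
\[
h_\pm(z,v;x):=(1\mp x)^{z/2-1-v}\,W_z\bigl((1\mp x)^{-1/2}\bigr),
\]
with $h_+=0$ for $x\ge1$, and let
$\hat h_\pm(z,v;w):=\int_0^\infty h_\pm(z,v;x)x^{w-1}dx$.

\subsection{Two identities}

In this subsection $k\ge2$, $|z-1/2|<1/16$ and $1<\Re v<2$. By \eqref{eq:Wsmall}
and \eqref{eq:Wlarge} we have $W_z(y)\ll|1-y|^{-1/8}$ near $y=1$, and the Mellin
transforms are holomorphic in all variables for $1/8<\Re w<3/2$.

\begin{lem}\label{lem:identities}
For $|w-1|<1/4$,
\begin{equation}\label{eq:hsym}
(2\pi)^zX_\pm(z)\hat h_\pm(z,v;w)
=X(z)(2\pi)^{1-z}\hat h_\pm(1-z,v;w+z-\tfrac12).
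\end{equation}
Moreover, with $\eta=2v-z$,
\begin{equation}\label{eq:hat1}
\hat h_+(z,v;1)+\hat h_-(z,v;1)
=2\Gamma(\eta)\cos\frac{\pi\eta}2\cdot\frac{\Gamma(2k-v)}{4^v\,\Gamma(2k+v)}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:euler} and the duplication formula, $|1-y^2|^{1/2-z}W_z(y)$ equals
$R(z)W_{1-z}(y)$ for $y<1$ and $R(z)\cot(\pi z/2)W_{1-z}(y)$ for $y>1$. For
$y=(1\mp x)^{-1/2}$ we have $|1-y^2|=x/(1\mp x)$. So in both cases
\[
X_\pm(z)h_\pm(z,v;x)=X_-(z)R(z)\,x^{z-1/2}h_\pm(1-z,v;x),
\]
which gives \eqref{eq:hsym}.

The same substitution turns the left side of \eqref{eq:hat1} into
$2\int_0^\infty W_z(y)y^{\eta-1}dy$. By analytic continuation it is enough to
evaluate this for $\Re z>1/2$ and $0<\Re\eta<1$. Insert \eqref{eq:W} and use
\[
\int_0^\infty y^{\eta-1}\cos(xy)\,dy=\Gamma(\eta)\cos(\pi\eta/2)\,x^{-\eta}.
\]
The partial integrals here are $O(x^{-\Re\eta})$, which justifies the interchange.
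We get $2\Gamma(\eta)\cos(\pi\eta/2)W_{2v}(0)$, and \eqref{eq:Wsmall} gives
$W_{2v}(0)$.
\end{proof}

In the rest of this section $z=1/2$, and the estimates are uniform in the region
\begin{equation}\label{eq:region}
|v|\le2,\qquad 1/8\le\Re w\le1/2+\Re v.
\end{equation}

\subsection{Mellin transform of $h_+$}

\begin{lem}\label{lem:hplus}
Let $A\ge1$ be an integer and $k\ge A+3$. Then
\[
\hat h_+(v;w)\ll_Ak^{-2\Re w}|w|^{-A},\qquad
\hat h_+(0;\tfrac14)=\frac{\Gamma^2(1/4)}{2\sqrt\pi}\,c_k.
\]
\end{lem}

\begin{proof}
Expanding \eqref{eq:Wlarge} and using the duplication formula, we find
\[
h_+(v;x)=\sum_{N\ge2k}b_N(1-x)^{N-1-v},\qquad
b_N=\frac{\Gamma(N-\frac14)\Gamma(N+\frac14)}{2\sqrt\pi\,(N-2k)!\,\Gamma(N+2k)}>0.
\]
Thus $\hat h_+(v;w)=\sum b_NB(w,N-v)$. Put $\sigma=\Re w$. Integrating the beta
integral by parts $A$ times gives
\[
B(w,N-v)\ll\frac{N^A}{|w|^A}B(\sigma+A,N-A-\Re v)\ll\frac{N^{-\sigma}}{|w|^A}
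\ll\frac{\Gamma(N+\frac14-\sigma)}{|w|^A\,\Gamma(N+\frac14)}.
\]
By \eqref{eq:gauss},
\[
\sum_{N\ge2k}b_N\frac{\Gamma(N+\frac14-\sigma)}{\Gamma(N+\frac14)}
=\frac{\Gamma(\sigma)}{2\sqrt\pi}\,c_k\,
\frac{\Gamma(2k+\frac14-\sigma)}{\Gamma(2k-\frac14+\sigma)}\ll k^{-2\sigma}.
\]
This proves the bound. It also gives the special value, since for $\sigma=1/4$
the left side is $\hat h_+(0;1/4)/\Gamma(1/4)$.
\end{proof}

\subsection{Mellin transform of $h_-$}

\begin{lem}\label{lem:hminus}
For all $k\ge1$,
\[
\hat h_-(v;w)\ll e^{7k}|\Gamma(w)|,\qquad
\hat h_-(0;\tfrac12+s)=\frac{\HH(s)}{2\pi\Gamma(3/4)},\qquad
\hat h_-(0;\tfrac14)=0.
\]
\end{lem}

\begin{proof}
Termwise integration of \eqref{eq:Wsmall} gives
\begin{equation}\label{eq:series}
\hat h_-(v;w)=\frac{c_k}{\sqrt2}\,\Gamma(w)\sum_{j\ge0}a_j
\frac{\Gamma(j+\frac34+v-w)}{\Gamma(j+\frac34+v)},
\end{equation}
where
\[
a_j=\frac{(2k-\frac14)_j(\frac34-2k)_j}{(\frac12)_j\,j!}
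=\prod_{0\le m<j}\frac{(m+\frac14)^2-(2k-\frac12)^2}{(m+\frac12)(m+1)}.
\]
Comparing with the product for $\sinh2\pi k$, we see that
\[
|a_j|\le\frac{(\frac14)_j^2}{(\frac12)_j\,j!}
\prod_{m\ge0}\Bigl(1+\frac{4k^2}{(m+\frac14)^2}\Bigr)\ll\frac{e^{7k}}{j+1}.
\]
The gamma quotient in \eqref{eq:series} is $O((j+1)^{-1/8})$, because
$|\Gamma(\xi)|\le\Gamma(\Re\xi)$ for $\Re\xi>0$. This justifies \eqref{eq:series}
and proves the bound. The second claim is the case $v=0$ of \eqref{eq:series},
since $\Gamma(2k-\frac14)\Gamma(\frac34-2k)=\sqrt2\pi c_k$. For $v=0$ and $w=1/4$
the sum is a multiple of $\hyp(2k-\frac14,\frac34-2k;\frac34;1)$. By
\eqref{eq:gauss} this contains the factor $1/\Gamma(1-2k)=0$.
\end{proof}

The function $W_{1/2}$ is a Legendre function, and the next lemma is a classical
integral representation of it, written in a convenient form.

\begin{lem}\label{lem:laplace}
For $0<\phi<\pi/2$,
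\[
W_{1/2}(\sin\phi)=(\cos\phi)^{-1/2}\,\Re\bigl(e^{-i\nu\phi}V(\phi)\bigr),
\]
where the supremum of $|V|$ and the total variation of $V$ are $O(\nu^{-1/2})$.
\end{lem}

\begin{proof}
Let $\alpha>0$. By \cite[6.611.1]{GR},
$\int_0^\infty e^{-x\sinh\tau}J_\nu(x)\,dx=e^{-\nu\tau}/\cosh\tau$. Multiply by
$(\sinh\tau-\sinh\alpha)^{-1/2}\cosh\tau$ and integrate over $\tau=\alpha+t>\alpha$:
\[
\int_0^\infty e^{-x\sinh\alpha}J_\nu(x)\frac{dx}{\sqrt x}
=\frac{e^{-\nu\alpha}}{\sqrt\pi}\int_0^\infty
\frac{e^{-\nu t}\,dt}{(\sinh(\alpha+t)-\sinh\alpha)^{1/2}}.
\]
Both sides are holomorphic for $\Re\alpha>0$, $|\Im\alpha|<\pi/2$, where the
expression under the root has real part at least $t\cos\Im\alpha$. Take
$\sinh\alpha=\epsilon+i\sin\phi$ and let $\epsilon\to0$, using Abel's theorem on
the left. Then $\alpha\to i\phi$, and real parts give the stated formula with
\[
V(\phi)=\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-\nu t}}{\sqrt{\sinh t}}
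\Bigl(1+i\tan\phi\,\tanh\frac t2\Bigr)^{-1/2}dt.
\]
The function $(1+i\xi)^{-1/2}$ is bounded and of bounded variation on $\xi\ge0$.
It remains to note that
$\int_0^\infty e^{-\nu t}(\sinh t)^{-1/2}dt\le\sqrt{\pi/\nu}$.
\end{proof}

\begin{lem}\label{lem:vdc}
For real $\kappa$ let $F(\phi)=\nu(\phi-\frac\kappa2\log\tan\phi)$ and
$\delta=|1-\sqrt{|\kappa|}|$. Uniformly over intervals $J\subset(0,\pi/2)$,
\[
\int_J\frac{e^{iF(\phi)}}{\sqrt{\sin2\phi}}\,d\phi
\ll\nu^{-1/2}(\delta+\nu^{-2/3})^{-1/4}.
\]
\end{lem}

\begin{proof}
As $F(\pi/2-\phi)=\pi\nu/2-F(\phi)$, we may assume that $J\subset(0,\pi/4]$. There
$u=\sqrt{\sin2\phi}$ increases from $0$ to $1$, and
\[
uF'(\phi)=\nu(u-\kappa/u),\qquad |u-\kappa/u|\ge\bigl|u-\sqrt{|\kappa|}\bigr|.
\]
Let $\lambda>0$, and let $E$ be the part of $J$ where
$|u-\sqrt{|\kappa|}|<\lambda$. The rest of $J$ consists of $O(1)$ intervals on
which $uF'$ is monotonic and $|uF'|\ge\nu\lambda$. By the first derivative test
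\cite[Lemma 4.3]{T}, each of them contributes $O(1/(\nu\lambda))$.

On $E$ we estimate trivially. Since
$d\phi/u=du/\sqrt{1-u^4}\le du/\sqrt{1-u}$, the contribution is always
$O(\sqrt\lambda)$. If $\delta\ge2\lambda$ it is $O(\lambda/\sqrt\delta)$, because
then $1-u\ge\delta/2$ on $E$. So the whole integral is
\[
\ll\frac1{\nu\lambda}+\frac\lambda{\sqrt{\delta+\lambda}}.
\]
Choose $\lambda=\nu^{-1/2}(\delta+\nu^{-2/3})^{1/4}$ and note that
$\lambda\ge\nu^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
The substitution $x=\cot^2\phi$ and Lemma \ref{lem:laplace} give
\[
\hat h_-(0;\tfrac12+ir)=\sqrt2\int_0^{\pi/2}
\bigl(e^{i\nu\phi}\overline{V(\phi)}+e^{-i\nu\phi}V(\phi)\bigr)
\frac{(\tan\phi)^{-2ir}}{\sqrt{\sin2\phi}}\,d\phi.
\]
Remove $V$ by partial integration. Apply Lemma \ref{lem:vdc} with $\kappa=4r/\nu$
to the first term, and with $\kappa=-4r/\nu$ to the conjugate of the second. By
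Lemma \ref{lem:hminus} this yields
$\HH(ir)\ll\nu^{-1}(\delta+\nu^{-2/3})^{-1/4}$. For $|r|\le14k$ we have
$\nu\delta\asymp|\nu-4|r||$.
\end{proof}

\section{Explicit formula for the mixed moment}\label{sec:5}

For bounded $k$, the two theorems only assert that the integral of $G$ converges,
and this follows from Lemma \ref{lem:hminus}. So we fix an integer $A$, large in
terms of the polynomial growth of $\zeta$ and $Z_j^\pm$, and assume that $k\ge A+3$.

\subsection{Mellin inversion}

Consider the entire function
\[
\M(v):=\sum_{\ff\in H_{4k}}\omega(\ff)L(\ff,1/2+v)L(\sym^2\ff,1/2).
\]
Its main terms will be built from
\begin{align*}
P(v)&:=\lim_{z\to1/2}\bigl(\zeta(2z)\zeta(1+z+2v)+X(z)\zeta(2-2z)\zeta(2-z+2v)\bigr),\\
Q(v)&:=2^{1+2v}\sqrt\pi\,c_k\,Z_0^-(3/4+v).
\end{align*}
We have $X(1/2)=1$, and logarithmic differentiation gives
\[
X'(\tfrac12)=3\log2\pi+\gamma-\tfrac\pi2-\psi(2k-\tfrac14)-\psi(2k+\tfrac14).
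\]
Hence $P(v)=\zeta'(\frac32+2v)+(2\gamma-\frac12X'(\frac12))\zeta(\frac32+2v)$.
Together with \eqref{eq:dict}, this shows that
\begin{equation}\label{eq:PQ}
P(0)=\M^D,\qquad Q(0)=\M^{ND}.
\end{equation}
With $\eta:=2+2v-z-2w$, define $I:=I_++I_-$, where
\begin{multline*}
I_\pm(z,v;w):=(2\pi)^z4^{1+v}\,\hat h_\pm(z,v;w)\,\zeta(\eta)\\
\times\bigl(2^{-\eta}Z_0^\pm(z,w)+(1-2^{-\eta})Z_1^\pm(z,w)\bigr).
\end{multline*}
By Lemmas \ref{lem:hplus} and \ref{lem:hminus}, $I(v;w)\ll_k|w|^{-2}$ for large
$|w|$ in the region \eqref{eq:region}. This justifies all contour shifts below.

\begin{lem}\label{lem:inversion}
For $|v-3/2|<1/4$,
\begin{equation}\label{eq:Mv}
\M(v)=P(v)+Q(v)+\res_{w=1}I(v;w)+\frac1{2\pi i}\int_{(1/8)}I(v;w)\,dw.
\end{equation}
\end{lem}

\begin{proof}
Take $z=1/2$ in Lemma \ref{lem:twisted}, multiply by $l^{-1/2-v}$ and sum over $l$.
The first term gives $P(v)$. The terms with $n=0$ give $Q(v)$, since
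$W_{1/2}(0)=c_k/\sqrt2$. In the other terms we pair $n$ with $-n$ and replace $l$
by $D=n^2-4l$, obtaining
\[
\sqrt{2\pi}\,4^{1+v}\sum_\pm\sum_{n\ge1}\
\sum_{\substack{\pm D>0\\D\equiv n^2\Mod4}}
\frac{\LL_D(1/2)}{n^{3/2+2v}}\,h_\pm\Bigl(v;\frac{|D|}{n^2}\Bigr).
\]
The condition $D<n^2$ is enforced by the support of $h_+$. Apply Mellin inversion
on the line $\Re w=3/2$. There $\Re\eta>1$, so everything converges absolutely.
Separating even and odd $n$, we get $\frac1{2\pi i}\int_{(3/2)}I(v;w)\,dw$. The only
pole between this line and $\Re w=1/8$ is $w=1$.
\end{proof}

\subsection{The two residues}

\begin{lem}\label{lem:res1}
For $|v-3/2|<1/4$,
\[
\res_{w=1}I(v;w)=Y(v)P(-v),\qquad
Y(v):=(2\pi)^{2v}\frac{\Gamma(2k-v)}{\Gamma(2k+v)}.
\]
\end{lem}

\begin{proof}
Let $0<|z-1/2|<1/16$. By Theorem \ref{thm:shintani}, the only singularities of
$I(z,v;w)$ in $|w-1|\le1/8$ are simple poles at $w=1$ and $w=3/2-z$. At $w=1$ we have
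$\eta=2v-z$. Lemma \ref{lem:resZ}, formula \eqref{eq:hat1} and the functional
equation $2\Gamma(\eta)\cos(\pi\eta/2)\zeta(\eta)=(2\pi)^\eta\zeta(1-\eta)$ give
\[
\res_{w=1}I(z,v;w)=Y(v)\zeta(2z)\zeta(1+z-2v).
\]
The map $(z,w)\mapsto(1-z,w+z-1/2)$ fixes $\eta$. So by \eqref{eq:LFE} and
\eqref{eq:hsym},
\[
I(z,v;w)=X(z)\,I(1-z,v;w+z-\tfrac12).
\]
The residue at $w=3/2-z$ is therefore $Y(v)X(z)\zeta(2-2z)\zeta(2-z-2v)$. The sum
of the two residues is an integral over $|w-1|=1/8$, which is continuous in $z$.
Let $z\to1/2$.
\end{proof}

\begin{lem}\label{lem:res2}
We have $\res_{w=1/4}I(0;w)=-Q(0)$.
\end{lem}

\begin{proof}
At $w=1/4$ we have $\eta=1$, and $\zeta(3/2-2w)$ has residue $-1/2$. By Lemmas
\ref{lem:hplus} and \ref{lem:hminus}, the residue of $I(0;w)$ is
\[
-\sqrt{2\pi}\sum_\pm\hat h_\pm(0;\tfrac14)Z^\pm(\tfrac14)
=-\frac{\Gamma^2(1/4)}{\sqrt2}\,c_k\,Z^+(\tfrac14).
\]
By \eqref{eq:ZFE}, $Z^+(1/4)=\sqrt2\,\pi^{-3/2}\Gamma^2(3/4)Z_0^-(3/4)$. Now use
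$\Gamma(1/4)\Gamma(3/4)=\sqrt2\pi$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Insert Lemma \ref{lem:res1} into \eqref{eq:Mv}. The integral there is holomorphic
for $|v|<2$, $\Re v>-1/8$, since $\Re\eta=5/4+2\Re v>1$ on the contour. The other
terms are meromorphic in $v$ and regular at $v=0$. So the identity persists at $v=0$:
\[
\M=2P(0)+Q(0)+\frac1{2\pi i}\int_{(1/8)}I(0;w)\,dw.
\]
Move the contour to $\Re w=1/2$, passing only the pole at $w=1/4$. By Lemma
\ref{lem:res2} and \eqref{eq:PQ},
\begin{equation}\label{eq:exact}
\M=2\M^D+2\M^{ND}+\frac1{2\pi i}\int_{(1/2)}\bigl(I_-(0;w)+I_+(0;w)\bigr)\,dw.
\end{equation}
Writing $Z_1^-=Z^--Z_0^-$ and using \eqref{eq:dict} and Lemma \ref{lem:hminus}, we
find that $I_-(0;1/2+s)=G(s)$. The only factor of $I_+$ that depends on $k$ is
$\hat h_+$, so the integral of $I_+$ is $O(1/k)$ by Lemma \ref{lem:hplus}.
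\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Theorem \ref{thm:formula} it suffices to bound
\[
\int_{-\infty}^\infty\bigl|Z_j^-(\tfrac12+ir)\,\zeta(\tfrac12-2ir)\,\HH(ir)\bigr|\,dr
\qquad(j=0,1).
\]
For $|r|>14k$, Lemma \ref{lem:hminus} gives
$\HH(ir)\ll e^{7k-\pi|r|/2}\le e^{-|r|}$, so this range contributes $O(1)$. By Lemma
\ref{lem:key}, the Cauchy--Schwarz inequality and \eqref{eq:muller}, the remaining
range contributes
\begin{equation}\label{eq:CS}
\ll k^{-1/4}\log^2k\,\Bigl(\int_{-14k}^{14k}
\frac{|\zeta(\frac12-2ir)|^2}{(1+|\nu-4|r||)^{1/2}}\,dr\Bigr)^{1/2}.
\end{equation}
Split the last integral into the sets $T\le1+|\nu-4|r||<2T$, where $T=1,2,4,\dots$
and $T\ll k$. Each set consists of $O(1)$ intervals of length $O(T)$. By
\eqref{eq:ingham} the integral is
\[
\ll\sum_TT^{-1/2}(T+k^{1/2})\log k\ll k^{1/2}\log k.
\]
Hence \eqref{eq:CS} is $O(\log^{5/2}k)$.
\end{proof}

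\begin{thebibliography}{99}

\bibitem{BBFR1} O. Balkanova, G. Bhowmik, D. Frolenkov, N. Raulf,
\emph{A mean value result for a product of $GL(2)$ and $GL(3)$ $L$-functions},
Mathematika 65 (2019); arXiv:1710.01388.

\bibitem{BBFR2} O. Balkanova, G. Bhowmik, D. Frolenkov, N. Raulf,
\emph{Mixed moment of $GL(2)$ and $GL(3)$ $L$-functions},
Proc. London Math. Soc. 121 (2020). Numbering as in arXiv:1811.03553.

\bibitem{BF} O. Balkanova, D. Frolenkov,
\emph{The mean value of symmetric square $L$-functions},
Algebra Number Theory 12 (2018); arXiv:1610.06331.

\bibitem{CI} J. B. Conrey, H. Iwaniec,
\emph{The cubic moment of central values of automorphic $L$-functions},
Ann. of Math. 151 (2000), 1175--1216.

\bibitem{Fr} D. Frolenkov,
\emph{The cubic moment of automorphic $L$-functions in the weight aspect},
J. Number Theory 207 (2020).

\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik,
\emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

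\bibitem{HL} B. Huang, L. Li,
\emph{Mixed moments of $GL(2)$ and symmetric square $L$-functions},
arXiv:2403.08324.

\bibitem{In} A. E. Ingham,
\emph{Mean-value theorems in the theory of the Riemann zeta-function},
Proc. London Math. Soc. (2) 27 (1928), 273--300.

\bibitem{Mu} W. M\"uller,
\emph{The mean square of Dirichlet series associated with automorphic forms},
Monatsh. Math. 113 (1992), 121--159.

\bibitem{Pet} I. Petrow,
\emph{A twisted Motohashi formula and Weyl-subconvexity for $L$-functions of weight
two cusp forms}, Math. Ann. 363 (2015); arXiv:1409.3524.

\bibitem{Sh} T. Shintani,
\emph{On zeta-functions associated with the vector space of quadratic forms},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 25--65.

\bibitem{T} E. C. Titchmarsh,
\emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{Z} D. Zagier,
\emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic
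fields}, Modular functions of one variable VI, Lecture Notes in Math. 627,
Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
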